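\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\abs}[1]{{\left|{#1}\right|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Hermite functions and Beurling's uncertainty principle]
{Hermite functions and Beurling's uncertainty principle: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Demange and Jaming showed that Beurling's integrability condition,
once relaxed by a polynomial weight, characterizes the products of
polynomials and real Gaussians on $\R^d$. We give a short proof of their
theorem, in every dimension and with the sharp bound on the degree. It needs
neither the Phragm\'en--Lindel\"of principle nor Hadamard's factorization
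theorem. Its tools are Liouville's theorem in one variable and the greatest
common divisor of a family of polynomials.
\end{abstract}

\keywords{Uncertainty principles; Beurling's theorem; Hardy's theorem;
Hermite functions}
\subjclass[2020]{42B10}
\maketitle

\section{Introduction and Notations.}

Gaussians mark the limit of how fast a function and its Fourier transform can
decay together. To state this, fix $d\geq1$, write $\scal{z,w}=\sum z_jw_j$
for $z,w\in\C^d$, and let $\norm{\cdot}$ be the Euclidean norm. We normalize
the Fourier transform by
$$
\widehat f(y)=\int_{\R^d}f(x)e^{-2i\pi\scal{x,y}}dx,
$$
so that $\gamma(x)=e^{-\pi\scal{x,x}}$ satisfies $\widehat\gamma=\gamma$.
Polynomials have complex coefficients, and the zero polynomial has degree
$-\infty$. Our subject is the main result of \cite{BDJ}.

\begin{theorem}[Bonami--Demange--Jaming]\label{main}
For $f\in L^2(\R^d)$ and a real number $N\geq0$, the condition
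\begin{equation}\label{cond}
\iint_{\R^d\times\R^d}
\frac{|f(x)||\widehat f(y)|}{(1+\norm x+\norm y)^N}
e^{2\pi\abs{\scal{x,y}}}dxdy<+\infty
\end{equation}
is equivalent to the existence of a real symmetric positive definite matrix
$A$ and a polynomial $P$ such that
\begin{equation}\label{form}
f(x)=P(x)e^{-\pi\scal{Ax,x}},\qquad \deg P<\frac{N-d}2 .
\end{equation}
\end{theorem}

For $d=1$ and $N=0$ this is Beurling's uniqueness theorem, whose proof was
published by H\"ormander \cite{Ho}. The proof of the general case in
\cite{BDJ} has three parts. First, for a Gaussian regularization $g$ of $f$,
the product $g(z)g(iz)$ is shown to be a polynomial by the
Phragm\'en--Lindel\"of principle. Second, $g$ is factorized on each complex
line through the origin by Hadamard's theorem, and these factorizations are
shown to fit together \cite[Lemma 2.3]{BDJ}. Third, the resulting complex
Gaussian is put back into \eqref{cond}, and the integral is estimated from
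below to show that $A$ is real and to bound $\deg P$
\cite[Proposition 2.1]{BDJ}.

Demange \cite{De} shortened the first part by means of the Bargmann transform.
His approach is the simplest we know in arbitrary dimension, and the closest
to ours. As one can see in its adaptation by Garg and Thangavelu
\cite[Section 2]{GT}, it keeps the Phragm\'en--Lindel\"of principle and the
other two parts. In another direction, Hedenmalm \cite{He} derived the case
$N=0$ very quickly from Liouville's theorem. Gao \cite{Ga} extended this method
to all $N$ for $d=1$, using Mellin transforms and, again, Hadamard's theorem.

Our main observation is that the estimate behind the first part still works
when one factor of the product is differentiated any number of times. This
gives a whole family of polynomials instead of a single one, and dividing them
by their greatest common divisor replaces the second part. The third part is
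then unnecessary: the degree is read off from the product, and $A$ is real
because one factor may also be conjugated. The polynomials themselves come from
Hardy's classical theorem, which we prove in the form needed from Liouville's
theorem.

Section \ref{sec} contains the proof of Theorem \ref{main}, and the Appendix
that of Hardy's theorem. No result of the papers cited above is assumed.

\medskip
For $M\geq0$, let $L^1_M$ be the space of functions $\varphi$ on $\R^d$ such
that $(1+\norm x)^{-M}\varphi(x)$ is integrable. We shall use three familiar
facts, in which $P\neq0$ is a polynomial and $A$ is a real symmetric matrix.
\begin{itemize}
\item[$(a)$] If $A$ is positive definite, the Fourier transform (direct or
inverse) of $P(x)e^{-\pi\scal{Ax,x}}$ is
$\widetilde P(y)e^{-\pi\scal{A^{-1}y,y}}$, where $\widetilde P$ is a polynomial
of the same degree as $P$.
\item[$(b)$] If $P\in L^1_M$, then $\deg P<M-d$ (use polar coordinates).
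\item[$(c)$] If $P(x)e^{-\pi\scal{Ax,x}}$ is in $L^2(\R^d)$, then $A$ is
positive definite (diagonalize $A$ and use Fubini's theorem).
\end{itemize}

\section{Proof of the theorem of Bonami, Demange and Jaming.}\label{sec}

We treat the two implications separately, starting with the easy one, for
which the computation is essentially that of \cite{BDJ}.

\begin{proposition}
Every function of the form \eqref{form} satisfies \eqref{cond}.
\end{proposition}

\begin{proof}
Assume that $P\ne0$ and let $n=\deg P$, so that $2n-N<-d$. By $(a)$, the
integrand in \eqref{cond} is at most
$$
C(1+\norm x)^{2n-N}\sum_{\pm}e^{-\pi\scal{A^{-1}(y\pm Ax),\,y\pm Ax}}.
$$
Integrate first in $y$, then in $x$.
\end{proof}

For the converse we need Hardy's theorem \cite{Ha}, with integral conditions in
the manner of Cowling and Price \cite{CP}. It is proved in the Appendix.

\begin{lemma}[Hardy's theorem]\label{hardy}
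If $\mu,\nu\in L^1_M$ for some $M\ge0$ and $\widehat{\mu\gamma}=\nu\gamma$,
then $\nu$ is a polynomial.
\end{lemma}

\begin{proposition}\label{converse}
Every $f\in L^2(\R^d)$ that satisfies \eqref{cond} is of the form \eqref{form}.
\end{proposition}

\begin{proof}
Suppose that $f\neq0$. Let $g$ be either $f$ or $\overline f$; both choices
will be used in the last step. Let $u$ and $v$ be the Fourier transforms of
$f\gamma$ and $\widehat g\gamma$. Because of the Gaussian factor they extend to
entire functions on $\C^d$, and neither is identically zero. For $\xi\in\R^d$,
\begin{equation}\label{uv}
u(\xi)=\int\widehat f(x)\gamma(\xi-x)dx,\qquad
v(\xi)=\int g(-y)\gamma(\xi-y)dy .
\end{equation}

\medskip
\noindent{\it First step.} {\sl For every multi-index $\alpha$, the function
$R_\alpha=\gamma^{-1}v\,\partial^\alpha u$ is a polynomial, and}
\begin{equation}\label{deg}
\deg R_\alpha<N+|\alpha|-d .
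\end{equation}

\smallskip
Put $M=N+|\alpha|$. If $\tau=\abs{\scal{x,y}}-\scal{x,y}$, then $\tau\geq0$ and
$\norm x^2+\norm y^2\leq\norm{x+y}^2+\tau$. Hence
$$
(1+\norm x+\norm y)^M\leq C(1+\norm{x+y})^M(1+\tau)^{M/2}
\leq C'(1+\norm{x+y})^Me^{2\pi\tau}.
$$
So the weight
$$
W(x,y)=\frac{(1+\norm x)^{|\alpha|}}{(1+\norm{x+y})^M}\,e^{2\pi\scal{x,y}}
$$
is at most a constant times the weight in \eqref{cond}. The latter does not
change when we exchange $x$ and $y$ or change the sign of one of them. Since
$|g|=|f|$ and $|\widehat g(y)|=|\widehat f(\pm y)|$, we obtain
\begin{equation}\label{two}
\iint|f(x)||\widehat g(y)|\,W\,dxdy<+\infty,\qquad
\iint|\widehat f(x)||g(-y)|\,W\,dxdy<+\infty .
\end{equation}

We apply Hardy's theorem to the convolution
$$
k=\bigl((-2i\pi x)^\alpha f\gamma\bigr)*\bigl(\widehat g\gamma\bigr),
\qquad\text{for which}\qquad
\widehat k=v\,\partial^\alpha u=R_\alpha\gamma .
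$$
Both hypotheses come from the identity
\begin{equation}\label{gauss}
\gamma(\xi-x)\gamma(\xi-y)=\gamma(\xi)\gamma(\xi-x-y)e^{2\pi\scal{x,y}} .
\end{equation}
Its case $\xi=0$ gives
$$
\frac{k(s)}{\gamma(s)}
=\int(-2i\pi x)^\alpha f(x)\,\widehat g(s-x)\,e^{2\pi\scal{x,s-x}}dx,
$$
so that $k/\gamma\in L^1_M$ by the first inequality in \eqref{two}. Next, we
have
\begin{align*}
|\partial^\alpha\gamma(\xi-x)|
&\leq C(1+\norm\xi)^{|\alpha|}(1+\norm x)^{|\alpha|}\gamma(\xi-x),\\
\gamma(\xi-x-y)&\leq C(1+\norm\xi)^M(1+\norm{x+y})^{-M}.
\end{align*}
Together with \eqref{uv} and \eqref{gauss}, these give
$$
|R_\alpha(\xi)|\leq C(1+\norm\xi)^{M+|\alpha|}
\iint|\widehat f(x)||g(-y)|\,W\,dxdy\qquad(\xi\in\R^d).
$$
Thus $k/\gamma$ and $R_\alpha$ both belong to $L^1_{M'}$ for $M'$ large, and
$R_\alpha$ is a polynomial by Lemma \ref{hardy}. By $(a)$, $k/\gamma$ is a
polynomial of the same degree. As it lies in $L^1_M$, $(b)$ yields \eqref{deg}.

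\medskip
\noindent{\it Second step.} {\sl We have $u=Pe^Q$, where $P$ and $Q$ are
polynomials and $\deg Q\leq2$.}

\smallskip
As $u$ and $v$ are analytic and nonzero, $R_0\neq0$. Let $D$ be a greatest
common divisor of all the $R_\alpha$ in the unique factorization domain
$\C[\xi_1,\dots,\xi_d]$, and write $R_\alpha=DP_\alpha$. On a ball of $\R^d$
where $R_0$ does not vanish, the function $h=D\gamma/v$ is smooth, has no
zeros, and satisfies $\partial^\alpha u=P_\alpha h$ for all $\alpha$.
Differentiating, and denoting by $e_j$ the $j$-th unit multi-index, we get
\begin{equation}\label{rec}
P_{\alpha+e_j}=\partial_jP_\alpha+q_jP_\alpha,
\qquad\text{where } q_j=\frac{\partial_jh}{h}.
\end{equation}
The case $\alpha=0$ shows that $q_j$ is a rational function. By \eqref{rec},
its denominator in lowest terms divides every $P_\alpha$. These have no common
factor, so $q_j$ is a polynomial.

If $q_j\neq0$, then \eqref{rec} and \eqref{deg} give, for every $m\geq0$,
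$$
\deg P_0+m\deg q_j=\deg P_{me_j}<N+m-d,
$$
so that $\deg q_j\leq1$. A smooth branch $Q$ of $\log h$ on the ball therefore
has affine partial derivatives, and is a polynomial of degree at most $2$. The
equality $u=P_0e^Q$ holds on the ball, hence on $\C^d$ by analytic continuation.

\medskip
\noindent{\it Third step.} {\sl The function $f$ is of the form \eqref{form}.}

\smallskip
Absorbing a constant in $P$, write $Q(z)=-\pi\scal{Bz,z}+\scal{b,z}$, with $B$
complex symmetric and $b\in\C^d$. Note that if $p,r,S$ are polynomials with
$pe^S=r\neq0$, then $S$ is constant. Indeed,
$pr\,\partial_jS=p\,\partial_jr-r\,\partial_jp$ has smaller degree than $pr$.

By \eqref{uv}, for $\xi\in\R^d$,
$$
\frac{v(\xi)}{\gamma(\xi)}=\int g(y)\gamma(y)e^{-2\pi\scal{y,\xi}}dy=
\begin{cases}
u(-i\xi)&\text{if } g=f,\\[2pt]
\overline{u(-i\xi)}&\text{if } g=\overline f.
\end{cases}
$$
For $g=f$, the polynomial $R_0$ is thus
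$$
P(\xi)P(-i\xi)\,e^{(1-i)\scal{b,\xi}}.
$$
Hence $b=0$, and $2\deg P<N-d$ by \eqref{deg}. For $g=\overline f$, the
polynomial $R_0$ is then
$$
P(\xi)\overline{P(-i\xi)}\,e^{-\pi\scal{(B-\overline B)\xi,\xi}},
$$
so $B$ is real. Since $u\in L^2(\R^d)$, $B$ is positive definite by $(c)$.
Finally, $f\gamma$ is the inverse Fourier transform of $u$, so $(a)$ gives
$$
f(x)=\widetilde P(x)e^{-\pi\scal{Ax,x}},\qquad A=B^{-1}-I,\qquad
\deg\widetilde P=\deg P<\frac{N-d}2 .
$$
The real symmetric matrix $A$ is positive definite by $(c)$.
\end{proof}

Several ideas above have an earlier source. Multiplying an entire function by
its rotation through a right angle goes back to Beurling \cite{Ho}, and the
Gaussian regularization to \cite{BDJ}. For $g=f$, the function $R_0$ is, up to
normalization and a rotation of the variable, the product of the Bargmann
transforms of $f$ and $\widehat f$. That it obeys bounds of Hardy type is the
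idea of Demange's approach \cite{De,GT}. What we add is the use of the
derivatives and of the conjugate, and with them the second and third steps. The
divisibility argument of the second step is an elementary instance of a
standard principle of algebra: a finitely generated module over
$\C[\xi_1,\dots,\xi_d]$ that carries a connection is locally free.

\section*{Appendix}

We prove Lemma \ref{hardy}. The method is to integrate against a Gaussian of
variable width and to glue two half-planes in the width parameter. It is
adapted from the second proof in Hardy's paper \cite{Ha} (see also \cite{FM}),
and a related gluing is used in \cite{He}.

\begin{proof}[Proof of Lemma \ref{hardy}]
Dividing $\widehat{\mu\gamma}=\nu\gamma$ by $\gamma$, we find
\begin{equation}\label{nu}
\nu(\xi)=\int\mu(x)\gamma(x+i\xi)dx .
\end{equation}
So $\nu$ extends to an entire function, and it suffices to show that
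$\partial^\beta\nu(0)=0$ whenever $|\beta|>M-d$. Fix such a multi-index
$\beta$.

For $\operatorname{Re}t>0$, put $\gamma_t(z)=t^{-d/2}\gamma(z/\sqrt t)$, with
principal branches. When $0<t<1$ and $x,\eta\in\R^d$, completing the square
gives
$$
\int\gamma(x+i\xi)\gamma_{1-t}(\xi-\eta)d\xi=\gamma_t(x+i\eta).
$$
We integrate this against $\mu(x)$. Fubini's theorem applies because
$|\gamma(x+i\xi)|=\gamma(x)e^{\pi\norm\xi^2}$ and $1-t<1$, so \eqref{nu} gives
$$
\int\mu(x)\gamma_t(x+i\eta)dx=\int\nu(\xi)\gamma_{1-t}(\xi-\eta)d\xi .
$$
Applying $\partial_\eta^\beta$ at $\eta=0$, we get
\begin{equation}\label{glue}
i^{|\beta|}\int\mu\,\partial^\beta\gamma_t
=(-1)^{|\beta|}\int\nu\,\partial^\beta\gamma_{1-t}\qquad(0<t<1).
\end{equation}
The left side is holomorphic for $\operatorname{Re}t>0$ and the right side for
$\operatorname{Re}t<1$. Together they define an entire function $\Phi(t)$, and
$\Phi(1)=\partial^\beta\nu(0)$ by \eqref{nu}.

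Now $\partial^\beta\gamma_t(x)
=t^{-(d+|\beta|)/2}(\partial^\beta\gamma)(x/\sqrt t)$. If
$\operatorname{Re}t\geq\frac12$, then $|t|\geq\frac12$ and
$\operatorname{Re}(1/t)\geq1/(2|t|^2)$, whence
$$
(1+\norm x)^M|\partial^\beta\gamma_t(x)|
\leq C(1+\norm x)^{M+|\beta|}e^{-\pi\norm x^2/(2|t|^2)}
\leq C'|t|^{M+|\beta|}.
$$
Using the left side of \eqref{glue} for $\operatorname{Re}t\geq\frac12$ and the
right side for $\operatorname{Re}t\leq\frac12$, we see that $\Phi$ has
polynomial growth. By Liouville's theorem, it is a polynomial. For real
$t\geq1$, we have $1+\norm x\leq\sqrt t\,(1+\norm x/\sqrt t)$, and so
$$
(1+\norm x)^M|\partial^\beta\gamma_t(x)|\leq Ct^{(M-d-|\beta|)/2}.
$$
Thus $\Phi(t)\to0$ as $t\to+\infty$. It follows that $\Phi=0$, and in
particular $\partial^\beta\nu(0)=0$.
\end{proof}

\end{document}
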